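\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\DeclareMathOperator{\Ass}{Assoc}
\DeclareMathOperator{\Cyc}{Cyc}

\title[One graph for the Nevo--Petersen theorem]{One graph for the $\gamma$-vectors of Coxeter complexes, associahedra and cyclohedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nevo and Petersen proved that the $\gamma$-vectors of finite Coxeter complexes, associahedra and cyclohedra satisfy the Kruskal--Katona inequalities. We deduce every case, including the exceptional types, from one short lemma about a graph of labelled intervals. The proof uses no permutation statistics and no earlier $\gamma$-positivity theorem. It realizes each $\gamma$-vector as the $f$-vector of a complex that is both flag and balanced.
\end{abstract}

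\maketitle

\section{Introduction}

The $f$-polynomial of a simplicial complex $\Gamma$ is $\sum_{F\in\Gamma}t^{|F|}$. The complex is \emph{flag} if its faces are the cliques of a graph. It is \emph{balanced} if its graph has a proper colouring with $\max_{F\in\Gamma}|F|$ colours. The Kruskal--Katona inequalities characterize the $f$-vectors of simplicial complexes \cite[II.2]{Sta}. The stronger Frankl--F\"uredi--Kalai inequalities characterize those of balanced complexes \cite{FFK}.

For a simplicial $(n-1)$-sphere $\Delta$, the polynomials $h(\Delta)\in\mathbb Z[x]$ and $\gamma(\Delta)\in\mathbb Z[t]$ are defined by
\begin{equation}\label{eq:def}
h(\Delta)=\sum_{F\in\Delta}x^{|F|}(1-x)^{n-|F|}=(1+x)^n\,\gamma(\Delta),
\qquad t=\frac{x}{(1+x)^2}.
\end{equation}

\begin{theorem}
Let $\Delta$ be the Coxeter complex of a finite Coxeter group, or the simplicial complex dual to an associahedron or a cyclohedron. Then $\gamma(\Delta)$ is the $f$-polynomial of a balanced flag complex. In particular, its coefficients satisfy the Kruskal--Katona and the Frankl--F\"uredi--Kalai inequalities.
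\end{theorem}

This contains the main theorem of Nevo and Petersen \cite[Theorem 1.2]{NP} and its strengthening \cite[Theorem 6.1(a)--(c)]{NP}. Their separate theorem on spheres with few vertices is not considered here.

\subsection*{Previous proofs}
Nevo and Petersen start from combinatorial interpretations of the $\gamma$-vectors, due to Foata--Sch\"utzenberger, Petersen, Stembridge and Postnikov--Reiner--Williams. They build a flag complex of decorated permutations for type $B$, with subcomplexes for types $A$ and $D$. They build two further flag complexes for the associahedron and the cyclohedron. Each of the three constructions needs its own bijection. The last two complexes are not balanced in general, and the Frankl--F\"uredi--Kalai inequalities are obtained from Frohmader's theorem \cite{Fro}. For the exceptional types the inequalities are checked numerically, and flag realizations are reported as a personal communication of Frohmader.

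Several later theorems treat large classes of spheres that include some of these cases.
\begin{itemize}
\item Nevo, Petersen and Tenner \cite{NPT} obtain balanced complexes for barycentric subdivisions of simplicial spheres. These include types $A$ and $B$.
\item Aisbett \cite{Ai1} obtains flag complexes for flag nestohedra. Aisbett \cite{Ai2} and Volodin \cite{Vol} extend this to all iterated edge subdivisions of the boundary of a cross-polytope. Volodin's argument is the shortest of these. It constructs compatible complexes for all links simultaneously, and to apply it one must first show that the given sphere is such a subdivision.
\item Coron, Ferroni and Li \cite{CFL} prove a matroid analogue, which includes type $A$ and the associahedron.
\end{itemize}

\subsection*{What is new}
We observe that, for all irreducible Coxeter types and both families of polytopes, the $\gamma$-polynomial has the same form:
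\begin{equation}\label{eq:form}
p_{n-1}+t\sum_{i=1}^{n-1}w_i\,p_{i-1}\,p_{n-1-i},\qquad w_i\in\mathbb Z_{\ge0}.
\end{equation}
Only two sequences $(p_k)$ are needed, the $\gamma$-polynomials of type $A$ and those of the associahedra:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|l}
\Delta & p_k & w_i\\ \hline
A_n & \gamma(A_k) & \binom ni\\
B_n & \gamma(A_k) & 2^i\binom ni\\
D_n & \gamma(A_k) & 2^i\binom ni,\text{ except that }w_{n-1}=0\\
\text{other irreducible types} & \gamma(A_k) & \text{see Section \ref{sec:exc}}\\ \hline
\Ass_n & \gamma(\Ass_k) & 1\\
\Cyc_n & \gamma(\Ass_k) & i+1
\end{array}
\]
Here a Coxeter type stands for its Coxeter complex, and $\Ass_n$, $\Cyc_n$ are dual to the $n$-dimensional polytopes. The lemma of Section \ref{sec:lemma} realizes \eqref{eq:form} for \emph{arbitrary} $w_i$, so one construction serves all cases and Frohmader's theorem is not needed. The rest of the paper verifies the table from ordinary face numbers. As in \cite{NP}, we use the classification of finite Coxeter groups.

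That a single complex can be both flag and balanced was known for types $A$, $B$, $D$ \cite[Remark 6.2]{NP}. To my knowledge it has not been recorded for associahedra, cyclohedra, or the exceptional types of rank at least four.

The idea of realizing a recurrence for $\gamma$ by attaching cones comes from \cite{NPT,Ai1,Ai2,Vol}. Our colouring imitates the one in \cite[Remark 6.2]{NP}. The first row of the table and the associahedron row are classical recurrences; see \cite{BV} for a geometric treatment.

\section{The lemma}\label{sec:lemma}

\begin{lemma}
Let $u(i,j)$, for $1\le i<j$, be positive integers with $u(i,j)\le u(i+1,j+1)$. Define $p_0=1$ and
\[
p_m=p_{m-1}+t\sum_{i=1}^{m-1}u(i,m)\,p_{i-1}\,p_{m-1-i}\qquad(m\ge1).
\]
Let $n\ge1$, and let $w_1,\dots,w_{n-1}$ be nonnegative integers, with $w_1>0$ if $n\ge2$. Then \eqref{eq:form} is the $f$-polynomial of a balanced flag complex.
\end{lemma}

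\begin{proof}
Consider the graph whose vertices are all triples $(i,j,c)$ of positive integers with $i<j$. Think of such a triple as the interval $[i,j]$ with label $c$. For $j'\le j$, join $(i',j',c')$ to $(i,j,c)$ if and only if
\begin{itemize}
\item[(a)] $j'<i$, or
\item[(b)] $[i',j']\subseteq[i,j-2]$ and $c'\le u(i'-i+1,\,j'-i+1)$.
\end{itemize}
The shift $\sigma(i,j,c)=(i+1,j+1,c)$ preserves adjacency and nonadjacency. For a finite set $X$ of vertices, let $C(X)=\sum t^{|K|}$, summed over all cliques $K\subseteq X$, including the empty one. Put
\[
V_m=\{(i,j,c): j\le m,\ c\le u(i,j)\},\qquad
G=V_{n-1}\cup\{(i,n,c): i<n,\ c\le w_i\}.
\]
The hypothesis on $u$ gives $\sigma V_m\subseteq V_{m+1}$.

Each of (a) and (b) forces $j'\le j-2$. So a clique of $G$ contains at most one vertex of the form $(i,n,c)$. The neighbours of this vertex in $G$ under rule (a) form the set $V_{i-1}$. Those under rule (b) form the set $\sigma^{i-1}V_{n-1-i}$, all of which lies in $V_{n-2}\subseteq G$. These two sets are disjoint, and by (a) every vertex of the first is adjacent to every vertex of the second. Therefore
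\[
C(G)=C(V_{n-1})+t\sum_{i=1}^{n-1}w_i\,C(V_{i-1})\,C(V_{n-1-i}).
\]
In the special case $w_i=u(i,n)$ we have $G=V_n$. Since $V_0=\emptyset$, induction gives $C(V_m)=p_m$ for all $m$. Hence, for general $w$, the clique complex of $G$ has $f$-polynomial \eqref{eq:form}.

Finally, $(i,j,c)\mapsto\lfloor j/2\rfloor$ is a proper colouring of $G$ with $\lfloor n/2\rfloor$ colours. By (b), the vertices $(1,j,1)$ with $2\le j\le n$ and $j\equiv n\pmod 2$ form a clique of size $\lfloor n/2\rfloor$ in $G$. So the complex is balanced.
\end{proof}

We apply the lemma with $u(i,j)=\binom ji$, which satisfies the hypothesis by Pascal's rule, and with $u(i,j)=1$.

\section{Coxeter complexes}

See \cite{Hum} for Coxeter complexes and the classification. The Coxeter complex of a product of groups is the join of the complexes of the factors. Both $f$- and $\gamma$-polynomials multiply under joins, and a join of balanced flag complexes is balanced and flag. So it suffices to treat irreducible groups.

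Write $a_n=\gamma(A_n)$ and $\eta_n=h(A_{n-1})=(1+x)^{n-1}a_{n-1}$, where $A_0=\{\emptyset\}$. Dividing by $(1+x)^n$ shows that $\gamma(\Delta)$ equals \eqref{eq:form} with $p_k=a_k$ if and only if
\begin{equation}\label{eq:hform}
h(\Delta)=(1+x)\eta_n+x\sum_{i=1}^{n-1}w_i\,\eta_i\,\eta_{n-i}.
\end{equation}

\subsection{Types $A$ and $B$}
A face of $A_{n-1}$ with $k$ vertices is an ordered partition of $\{1,\dots,n\}$ into $k+1$ nonempty blocks. A face of $B_n$ with $k$ vertices is an ordered partition into one possibly empty block (the zero coordinates) followed by $k$ nonempty blocks whose elements carry signs. With $q=e^{(1-x)z}$, definition \eqref{eq:def} thus gives the classical generating functions (cf.\ \cite{Bre})
\begin{align*}
\mathcal A(z)&:=\sum_{n\ge1}\eta_n\frac{z^n}{n!}
 =\sum_{k\ge0}x^k\Bigl(\frac{q-1}{1-x}\Bigr)^{k+1}=\frac{q-1}{1-xq},\\
\mathcal B(z)&:=\sum_{n\ge0}h(B_n)\frac{z^n}{n!}
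 =q\sum_{k\ge0}x^k\Bigl(\frac{q^2-1}{1-x}\Bigr)^{k}=\frac{(1-x)q}{1-xq^2}.
\end{align*}
Consequently
\begin{align*}
\mathcal A'(z)&=\frac{(1-x)q}{1-xq}\cdot\frac{1-x}{1-xq}
 =\bigl(1+\mathcal A(z)\bigr)\bigl(1+x\mathcal A(z)\bigr),\\
\mathcal B(z)-1&=\frac{q-1}{1-xq}\cdot\frac{1-x^2q^2}{1-xq^2}
 =\mathcal A(z)\bigl(1+x+x\mathcal A(2z)\bigr).
\end{align*}
Take coefficients of $z^n/n!$ for $n\ge1$. The first identity gives \eqref{eq:hform} for $A_n$ with $w_i=\binom ni$. In particular, $(a_k)$ is the sequence $(p_k)$ of the lemma for $u(i,j)=\binom ji$. The second gives \eqref{eq:hform} for $B_n$ with $w_i=2^i\binom ni$. So the lemma applies to both types.

\subsection{Type $D$}
Let $n\ge4$. Stembridge's identity \cite[Lemma 9.1]{St1} states that
\begin{equation}\label{eq:D}
h(D_n)=h(B_n)-n2^{n-1}x\,\eta_{n-1}.
\end{equation}
The subtracted term is exactly the term $i=n-1$ of \eqref{eq:hform} for $B_n$. So $D_n$ has the same weights as $B_n$ except that $w_{n-1}=0$, and the lemma applies.

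For completeness we prove \eqref{eq:D}. The $D_n$ chamber $|y_1|\le y_2\le\dots\le y_n$ splits into two $B_n$ chambers when its edge $e$ joining the rays through $(\pm1,1,\dots,1)$ is subdivided at $(0,1,\dots,1)$. Thus $B_n$ arises from $D_n$ by subdividing the edges in the orbit of $e$, one in each facet. The stabilizer of $e$ is the parabolic subgroup permuting $y_2,\dots,y_n$. So there are $2^{n-1}n!/(n-1)!=n2^{n-1}$ such edges, each with link $A_{n-2}$. For each face $F$ of the link, subdividing $e$ replaces $e\cup F$ by two faces of size $|F|+2$ and one of size $|F|+1$. By \eqref{eq:def}, this adds $x\cdot x^{|F|}(1-x)^{n-2-|F|}$ to $h$. Summing over $F$ gives $x\eta_{n-1}$ for each edge.

\subsection{The remaining types}\label{sec:exc}
The faces of the Coxeter complex of a group $W$ of rank $n$ are the cosets of the standard parabolic subgroups $W_J$, and a coset of $W_J$ has $n-|J|$ vertices. Hence
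\[
h(W)=\sum_{J\subseteq\{1,\dots,n\}}\frac{|W|}{|W_J|}\,x^{n-|J|}(1-x)^{|J|}.
\]
Evaluating this finite sum gives the well-known polynomials below (cf.\ \cite{St2} and \cite[Table 1]{NP}). Each is followed by its expression in the form \eqref{eq:form}. The weights are listed in the order $w_1,w_2,\dots$, and omitted weights are zero.
\begin{align*}
\gamma(I_2(m))&=1+(2m-4)t=a_1+t\,(2m-4)\qquad(m\ge3),\\
\gamma(H_3)&=1+56t=a_2+t\cdot54,\\
\gamma(F_4)&=1+232t+208t^2=a_3+t\,(104a_2+120),\\
\gamma(H_4)&=1+2632t+3856t^2=a_3+t\,(1928a_2+696),\\[3pt]
\gamma(E_6)&=1+1266t+7104t^2+3104t^3\\
 &=a_5+t\,(12a_4+474a_3+728a_2^2),\\[3pt]
\gamma(E_7)&=1+17628t+221808t^2+282176t^3\\
 &=a_6+t\,(14a_5+3780a_4+13720a_2a_3),\\[3pt]
\gamma(E_8)&=1+881744t+23045856t^2+63613184t^3+17111296t^4\\
 &=a_7+t\,(16a_6+129456a_5+534592a_2a_4+217440a_3^2).
\end{align*}
To check these expressions, substitute the values given by the type $A$ recurrence:
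\begin{gather*}
a_0=a_1=1,\qquad a_2=1+2t,\qquad a_3=1+8t,\\
a_4=1+22t+16t^2,\qquad a_5=1+52t+136t^2,\\
a_6=1+114t+720t^2+272t^3,\qquad a_7=1+240t+3072t^2+3968t^3.
\end{gather*}
The lemma applies in each case. Since $G_2=I_2(6)$, this proves the theorem for all Coxeter complexes.

\section{Associahedra and cyclohedra}

We use the classical $h$-polynomials \cite[Sections 10.2 and 10.3]{PRW}
\[
h(\Cyc_n)=\sum_k\binom nk^2x^k,\qquad
h(\Ass_n)=\sum_k\left[\binom nk^2-\binom n{k-1}\binom n{k+1}\right]x^k,
\]
where the bracket is the Narayana number $\frac1{n+1}\binom{n+1}k\binom{n+1}{k+1}$. These polynomials are $[y^0]L$ and $[y^0]L-x\,[y^2]L$ respectively, where $[y^r]$ extracts a coefficient and
\[
L=(1+y)^n(1+x/y)^n=\bigl((1+x)+(y+x/y)\bigr)^n.
\]
Expanding the last expression by the binomial theorem gives the known formulas \cite[Propositions 11.14 and 11.15]{PRW}
\[
\gamma(\Cyc_n)=\sum_k\binom n{2k}\binom{2k}k t^k,\qquad
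M_n:=\gamma(\Ass_n)=\sum_k\binom n{2k}\frac1{k+1}\binom{2k}k t^k.
\]

Catalan numbers count noncrossing perfect matchings, so $[t^k]M_n$ counts the noncrossing partial matchings of $\{1,\dots,n\}$ with $k$ arcs. The point $n$ is either unmatched or matched to some $i<n$. Hence $M_0=1$ and
\begin{equation}\label{eq:M}
M_n=M_{n-1}+t\sum_{i=1}^{n-1}M_{i-1}M_{n-1-i}.
\end{equation}
Thus $(M_k)$ is the sequence $(p_k)$ of the lemma for $u=1$, and the lemma with $w_i=1$ settles the associahedron.

For the cyclohedron take $w_i=i+1$. Averaging the terms $i$ and $n-i$ and using \eqref{eq:M}, we get
\[
M_{n-1}+t\sum_{i=1}^{n-1}(i+1)M_{i-1}M_{n-1-i}=M_{n-1}+\frac{n+2}{2}\,(M_n-M_{n-1}).
\]
Since $[t^k]M_{n-1}=(1-2k/n)\,[t^k]M_n$, the coefficient of $t^k$ on the right is
\[
\Bigl(1-\frac{2k}n+\frac{(n+2)k}{n}\Bigr)[t^k]M_n=(k+1)\,[t^k]M_n=[t^k]\gamma(\Cyc_n).
\]
So the lemma applies to the cyclohedron too. This completes the proof of the theorem.\qed

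\end{document}
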